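\documentclass[10pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{The touchdown set of the extremal solution\\ in a MEMS model with advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u^*$ be the extremal solution of
\[
-\Delta u+c(x)\cdot\nabla u=\frac{\lambda}{(1-u)^2}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
where the bounded domain $\Omega\subset\R^N$ and the vector field $c$ are smooth. Cowan and Ghoussoub proved that the touchdown set $\Sigma=\{u^*=1\}$ is empty for $N\le7$. We prove the optimal form of this result in every dimension: $(1-u^*)^{-2}$ lies in weak $L^6$, and $\Sigma$ has finite $(N-8)$-dimensional upper Minkowski content. Outside a set of dimension at most $N-9$, the blow-up is unique and explicit, and $\Sigma$ lies locally in a $C^{1,\alpha}$ submanifold of codimension $8$. Conversely, in every domain, every nonempty compact subset of a smooth submanifold of codimension $8$ is the touchdown set for some smooth $c$. For generic $c$ the touchdown set is connected, so that in dimension $8$ it has at most one point. A key step is the classification of stable cones in $\R^8$.
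\end{abstract}

\section{Introduction}

The steady deflection $u$ of the membrane in an electrostatic MEMS device is commonly described by $-\Delta u=\lambda(1-u)^{-2}$ with zero boundary values. The membrane touches the ground plate where $u=1$. At the largest admissible voltage this never happens if $N\le7$, and it does happen at the centre of a ball if $N\ge8$; see \cite{GG}.

This paper concerns the problem with advection,
\[
(S)_\lambda\qquad\left\{\begin{array}{rcll}
-\Delta u+c(x)\cdot\nabla u&=&\dfrac{\lambda}{(1-u)^2}&\text{in }\Omega,\\[2mm]
u&=&0&\text{on }\partial\Omega,
\end{array}\right.
\]
with $\Omega\subset\R^N$ a smooth bounded domain and $c\in C^\infty(\overline\Omega,\R^N)$. A \emph{weak solution} is a function $0\le u\le1$ with $(1-u)^{-2}\dist(\cdot,\partial\Omega)\in L^1$ that satisfies the equation against all test functions in $C^2(\overline\Omega)$ vanishing on $\partial\Omega$. We use the following facts from \cite[Proposition 1]{LYZ}. There is $\lambda^*\in(0,\infty)$ such that:
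\begin{itemize}
\item For $0<\lambda<\lambda^*$ there is a smooth minimal solution $u_\lambda<1$, increasing in $\lambda$. It is \emph{semi-stable}: the principal Dirichlet eigenvalue of $-\Delta+c\cdot\nabla-2\lambda(1-u_\lambda)^{-3}$ is nonnegative.
\item The \emph{extremal solution} $u^*=\lim_{\lambda\nearrow\lambda^*}u_\lambda$ is the only weak solution of $(S)_{\lambda^*}$.
\item There is no weak solution for $\lambda>\lambda^*$.
\end{itemize}

Cowan and Ghoussoub \cite{CG} showed that $(1-u^*)^{-2}\in L^p(\Omega)$ for $p<\frac72+\sqrt6\approx5.95$, and deduced that $u^*$ is smooth for $N\le7$. Luo, Ye and Zhou \cite{LYZ} extended this to other singular nonlinearities; see \cite{BC} for recent progress when $c=0$. In higher dimensions, and for $c=0$, the general theory of Figalli and Franceschini \cite{FF} bounds the Hausdorff dimension of the touchdown set by $N-\frac{14+4\sqrt6}{3}\approx N-7.93$. For the larger class of stationary solutions the sharp bound is $N-2$ \cite{DWW}, and Wang and Zhang \cite{WZ} proved the corresponding rectifiability and Minkowski estimates.

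Our first theorem contains that of \cite{CG} and gives the sharp integrability and the sharp size of the touchdown set in all dimensions.

\begin{thm}\label{main}
The extremal solution belongs to $C^{0,2/3}(\overline\Omega)$ and is smooth outside the compact set $\Sigma=\{u^*=1\}\subset\Omega$. If $N\le7$, then $\Sigma=\emptyset$. If $N\ge8$, the following hold.
\begin{enumerate}
\item[(i)] For $0<s<1$, the $s$-neighbourhood of $\{1-u^*\le s^{2/3}\}$ has volume at most $C(\Omega,c)\,s^8$. In particular
\[
(1-u^*)^{-2}\in L^{6,\infty}(\Omega),\qquad \mathcal H^{N-8}(\Sigma)<\infty,
\]
and $\Sigma$ is finite if $N=8$.
\item[(ii)] There is $\Sigma_0\subset\Sigma$ with $\dim_{\mathcal H}(\Sigma\setminus\Sigma_0)\le N-9$ (meaning $\Sigma_0=\Sigma$ if $N=8$) such that, for each $x\in\Sigma_0$,
\[
1-u^*(x+y)=\Big(\frac{9\lambda^*}{40}\Big)^{1/3}\dist(y,\Pi_x)^{2/3}+o(|y|^{2/3})\qquad\text{as }y\to0,
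\]
where $\Pi_x$ is a linear subspace of dimension $N-8$. Near each of its points, $\Sigma_0$ is contained in a $C^{1,1/9}$ submanifold of dimension $N-8$.
\end{enumerate}
\end{thm}

There is a converse, valid in every domain.

\begin{thm}\label{converse}
Let $N\ge8$, let $\Omega\subset\R^N$ be any smooth bounded domain, and let $K$ be a nonempty compact subset of a smooth embedded $(N-8)$-dimensional submanifold $M\subset\Omega$. Then $\Sigma=K$ for some $c\in C^\infty(\overline\Omega,\R^N)$.
\end{thm}

If $K$ is an $(N-8)$-sphere, then $1-u^*\le C\dist(\cdot,K)^{2/3}$, and so $(1-u^*)^{-2}\notin L^6$. Thus Theorem \ref{main}(i) is optimal for every $N\ge8$ and every $\Omega$. Disconnected touchdown sets are nevertheless exceptional.

\begin{thm}\label{generic}
For $c$ in a residual subset of $C^\infty(\overline\Omega,\R^N)$, the set $\Sigma$ is empty or connected. In particular, if $N=8$, the extremal solution is generically smooth outside at most one point.
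\end{thm}

\begin{remark}
The exponents in \cite{CG,FF} come from testing semi-stability with functions of $u$. That method cannot distinguish the integer $8$ from the real critical dimension $7.93\ldots$, and we use it only for compactness. The main new ingredient is Theorem \ref{cones}: the only stable cone in $\R^8$ is the radial one. This cone is strictly stable, so the classification is not an equality case of Hardy's inequality. We obtain it by counting eigenvalues on $S^7$.

Several other tools are borrowed. The monotonicity formula is that of \cite{DWW} and goes back to Pacard \cite{Pa}. The analysis near a cylinder is modelled on Simon's work \cite{S1,S2}, and the counting of scales on Cheeger and Naber \cite{CN}. For $c=0$, the bare bound $\dim_{\mathcal H}\Sigma\le N-8$ could also be extracted from the dimension reduction in \cite{DWW}, and the stratification in \cite{WZ} should give another route to (i). Theorem \ref{converse} is inspired by Simon's stable minimal hypersurfaces with prescribed singular set \cite{S3}, with the drift in place of the metric.
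\end{remark}

\section{An energy inequality and blow-up limits}

Put $L=\Delta-c\cdot\nabla$ and $v_\lambda=\lambda^{-1/3}(1-u_\lambda)$, with $u_{\lambda^*}=u^*$. Then
\[
Lv_\lambda=v_\lambda^{-2}\ \text{ in }\Omega,\qquad v_\lambda=\lambda^{-1/3}\ \text{ on }\partial\Omega .
\]
Inequality \eqref{stab} below is a variant of the Hardy-type inequality of \cite{CG}, and \eqref{morrey} localizes the main estimate of that paper in the manner of \cite{EGG,Fa}.

\begin{lemma}\label{basic}
For $\lambda^*/2\le\lambda\le\lambda^*$, $\psi\in H^1_0(\Omega)$, $x\in\overline\Omega$ and $0<r\le1$,
\begin{gather}
2\int_\Omega v_\lambda^{-3}\psi^2\le\int_\Omega|\nabla\psi|^2+C\int_\Omega\psi^2,\label{stab}\\
\int_{\Omega\cap B_r(x)}v_\lambda^{-11}\le Cr^{N-22/3},\qquad \|v_\lambda\|_{C^{0,2/3}(\overline\Omega)}\le C.\label{morrey}
\end{gather}
The constant depends only on $\Omega$, $\|c\|_{C^1}$ and positive upper and lower bounds for $\lambda^*$.
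\end{lemma}

\begin{proof}
By monotone convergence we may assume $\lambda<\lambda^*$. Write $v=v_\lambda$ and $b=\lambda^{-1/3}$, so that $v\le b$. Let $\phi>0$ be the principal eigenfunction and $X=\nabla\log\phi$. For $\psi\in C_c^\infty(\Omega)$, multiplying $-L\phi\ge2v^{-3}\phi$ by $\psi^2/\phi$ gives
\[
2\int v^{-3}\psi^2\le\int 2\psi X\cdot\Big(\nabla\psi+\frac c2\psi\Big)-|X|^2\psi^2\le\int\Big|\nabla\psi+\frac c2\psi\Big|^2 .
\]
Integrating the cross term by parts proves \eqref{stab}.

Let $\zeta$ be a standard cutoff between $B_r(x)$ and $B_{2r}(x)$. Take $\psi=(v^{-4}-b^{-4})\zeta^4$ in \eqref{stab}, and test the equation with $(v^{-9}-b^{-9})\zeta^8$. In each term that is linear in $\nabla v$, the factor depending on $v$ is the gradient of a function that vanishes on $\partial\Omega$ and is $O(v^{-8})$. Integrating these terms by parts, we get
\begin{align*}
2\int v^{-11}\zeta^8&\le16\int v^{-10}|\nabla v|^2\zeta^8+Cr^{-2}\int v^{-8}\zeta^6,\\
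9\int v^{-10}|\nabla v|^2\zeta^8&\le\int v^{-11}\zeta^8+Cr^{-2}\int v^{-8}\zeta^6 .
\end{align*}
Since $16/9<2$ and $\zeta^6\le\zeta^{64/11}$, H\"older's inequality gives the first bound in \eqref{morrey}.

Consequently $\int_{\Omega\cap B_r}v^{-2}\le Cr^{N-4/3}$. The gradient estimate for the Green function of $L$ gives $|\nabla v(x)|\le C\int|x-y|^{1-N}v^{-2}\,dy$. Summing over dyadic annuli, we find $\int_{\Omega\cap B_r}|\nabla v|\le Cr^{N-1/3}$, and Morrey's lemma gives the H\"older bound.
\end{proof}

Through Section \ref{secmain} we write $v=v_{\lambda^*}$. By Lemma \ref{basic}, $v\in W^{2,2}(\Omega)$, the set $\Sigma=\{v=0\}$ is compact in $\Omega$, and $v$ is smooth elsewhere. If $x\in\Sigma$, then $\int_{B_r(x)}v^{-11}\ge C^{-1}r^{N-22/3}$ for all small $r$. This is impossible for $N\le7$, so $\Sigma=\emptyset$ in that case. From now on $N\ge8$.

Fix $r_0\in(0,1)$ such that $v(x)\le r_0^{2/3}$ implies $B_{4r_0}(x)\subset\Omega$. Call $(x,r)$ \emph{admissible} if $0<r\le r_0$ and $v(x)\le r^{2/3}$. The function $v_{x,r}(y)=r^{-2/3}v(x+ry)$ satisfies
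\begin{equation}\label{scaled}
\Delta v_{x,r}=v_{x,r}^{-2}+\tilde c\cdot\nabla v_{x,r},\qquad|\tilde c|\le Cr,
\end{equation}
and it satisfies \eqref{stab} with $Cr^2$ in place of $C$.

A \emph{stable profile} on $\R^n$ is a function $U\ge0$ with finite $C^{0,2/3}(\R^n)$ seminorm such that $\int_{B_R(y)}U^{-11}\le CR^{n-22/3}$ for all balls, $\Delta U=U^{-2}$ in distributions, and $2\int U^{-3}\psi^2\le\int|\nabla\psi|^2$ for $\psi\in C_c^\infty(\R^n)$. It is a \emph{stable cone} if it is homogeneous of degree $2/3$. Letting $R\to\infty$ shows that there is no stable profile for $n\le7$. A stable profile that is invariant under translations along a subspace restricts to a stable profile on the orthogonal complement.

Define
\[
W(U)=\int_{B_1}\Big(\frac12|\nabla U|^2-\frac1U\Big)-\frac13\int_{\partial B_1}U^2 .
\]

\begin{lemma}\label{compact}
(a) If $(x_k,r_k)$ are admissible and $r_k\to0$, then a subsequence of $v_{x_k,r_k}$ converges locally uniformly and in $H^1_{\rm loc}$ to a stable profile $U$, and $W(v_{x_k,r_k})\to W(U)$.

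(b) For a suitable $C_1$, the quantity $\theta(x,r)=W(v_{x,r})+C_1r$ is bounded on admissible pairs, and for admissible $(x,s)$, $(x,r)$ with $s<r$,
\begin{equation}\label{mono}
\theta(x,r)-\theta(x,s)\ge\int_{B_r(x)\setminus B_s(x)}\frac{\big((y-x)\cdot\nabla v-\frac23v\big)^2}{|y-x|^{N+4/3}}\,dy .
\end{equation}
\end{lemma}

\begin{proof}
The integral bound and the H\"older seminorm in \eqref{morrey} are scale invariant, and $v_{x,r}(0)\le1$. By \eqref{scaled} the rescalings are therefore locally bounded in $W^{2,2}$. Their powers $v_{x,r}^{-q}$, $0<q<11$, are locally uniformly integrable. This gives (a) and the boundedness of $\theta$.

Let $Z=y\cdot\nabla v_{x,r}-\frac23v_{x,r}$. As $v\in W^{2,2}$ and $1/v\in W^{1,1}$, we may differentiate in $r$:
\[
r\frac{d}{dr}W(v_{x,r})=\int_{\partial B_1}Z^2-\int_{B_1}Z\,\tilde c\cdot\nabla v_{x,r}\ge\int_{\partial B_1}Z^2-C_1r .
\]
Integration gives \eqref{mono}.
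\end{proof}

\section{Stable cones and solutions near a cylinder}

Let $A=(9/40)^{1/3}$.

\begin{thm}\label{cones}
The only stable cone in $\R^8$ is $A|y|^{2/3}$.
\end{thm}

\begin{proof}
Let $U$ be a stable cone. If $U$ vanished at a unit vector $e$, a blow-up at $e$ would be invariant in the direction $e$ and would give a stable profile on $\R^7$. So $U$ is positive and smooth on $S^7$. In this proof, integrals and norms refer to the uniform probability measure on $S^7$.

Put $p=\frac9{40}U^{-3}|_{S^7}$. We must show that $p\equiv1$. The equation becomes
\begin{equation}\label{link}
-3\Delta\log p+|\nabla\log p|^2=40(p-1).
\end{equation}
The best Hardy constant in $\R^8$ is $9$, so stability for test functions with separated variables gives
\begin{equation}\label{linkstab}
80\int(p-1)\varphi^2\le9\int|\nabla\varphi|^2+\int\varphi^2 .
\end{equation}
We also use the sharp Sobolev inequality on $S^7$ \cite{Au}:
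\begin{equation}\label{sob}
\|\varphi\|_{14/5}^2\le\tfrac4{35}\|\nabla\varphi\|_2^2+\|\varphi\|_2^2 .
\end{equation}

\emph{Step 1: $\kappa:=\|(p-1)_+\|_{7/2}<7/20$.} Let $m_s=\int p^s$ and $D_s=\int p^{s-2}|\nabla p|^2$. Multiply \eqref{link} by $p^s$, and take $\varphi=p^{s/2}$ in \eqref{linkstab}. This gives
\[
m_{s+1}=m_s+\frac{3s+1}{40}D_s,\qquad\Big(2+6s-\frac94s^2\Big)D_s\le m_s .
\]
With $s=0$ we get $m_1\le\frac{81}{80}$, and hence $m_{1/2}\le\frac{161}{160}$. Taking $s=\frac12,\frac32,\frac52$ in turn,
\[
m_{3/2}\le\tfrac{72}{71}m_{1/2}<1.021,\quad D_{3/2}\le\tfrac{16}{95}m_{3/2}<0.172,\quad m_{5/2}<1.045,\quad D_{5/2}\le\tfrac{16}{47}m_{5/2}<0.356 .
\]
Let $\zeta=(p-1)_+^{5/4}$ and $D^+=\int_{\{p>1\}}p^{-1/2}|\nabla p|^2\le D_{3/2}$. Multiplying \eqref{link} by $(p^{3/2}-p^{-1/3})_+$, which is at least $(p-1)_+^{3/2}$, gives $40\|\zeta\|_2^2\le\frac{11}2D^+$. Since $(p-1)^{1/2}\le p^{1/2}-\frac12p^{-1/2}$ for $p\ge1$, we also have $\|\nabla\zeta\|_2^2\le\frac{25}{16}(D_{5/2}-\frac12D^+)$. By \eqref{sob},
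\[
\kappa^{5/2}=\|\zeta\|_{14/5}^2\le\tfrac5{28}D_{5/2}+\tfrac{27}{560}D^+<0.072<(7/20)^{5/2}.
\]

\emph{Step 2: counting eigenvalues.} Let $\mu_1<\mu_2\le\mu_3\le\cdots$ be the eigenvalues of $H=-\Delta-\frac{80}9(p-1)$. If $\varphi$ is orthogonal to the constants and to the eight coordinate functions, then $\|\nabla\varphi\|_2^2\ge16\|\varphi\|_2^2$. By H\"older's inequality, Step 1 and \eqref{sob},
\[
\langle H\varphi,\varphi\rangle\ge\tfrac{29}{45}\|\nabla\varphi\|_2^2-\tfrac{28}9\|\varphi\|_2^2\ge\tfrac{36}5\|\varphi\|_2^2 .
\]
Thus $\mu_{10}>7$. The eight functions $\partial_iU$ are linearly independent, since $U$ vanishes only at the origin. They are homogeneous of degree $-\frac13$ and solve the linearized equation. Their restrictions to $S^7$ are therefore eigenfunctions of $H$ with eigenvalue $-\frac13\cdot\frac{17}3+\frac{80}9=7$. As $\mu_1$ is simple, it follows that $\mu_2=\dots=\mu_9=7$.

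\emph{Step 3: conclusion.} We use Hersch's conformal argument, as El Soufi and Ilias \cite{EI} do for Schr\"odinger operators. There is a conformal diffeomorphism $\Phi$ of $S^7$ whose components are orthogonal to the positive first eigenfunction of $H$. If $J$ is its Jacobian, then $\int|\nabla\Phi|^2=7\int J^{2/7}\le7$. Hence
\[
7=\mu_2\le\sum_{i=1}^8\langle H\Phi_i,\Phi_i\rangle\le7-\frac{80}9\int(p-1)=7-\frac29D_0 .
\]
So $p$ is constant, and $p\equiv1$ by \eqref{link}.
\end{proof}

For an $(N-8)$-dimensional subspace $\Pi\subset\R^N$, the \emph{cylinder} with axis $\Pi$ is $V_\Pi=A\dist(\cdot,\Pi)^{2/3}$. We write $|\Pi-\Pi'|$ for the distance between the orthogonal projections. The map $\Pi\mapsto V_\Pi\in L^2(B_1)$ is $C^1$, since $V_\Pi\in H^1_{\rm loc}$. The cube of a cylinder is a quadratic polynomial, so comparing coefficients gives
\begin{equation}\label{planes}
|\Pi-\Pi'|+\dist(h,\Pi)\le C\|V_\Pi-V_{\Pi'}(\cdot-h)\|_{L^2(B_{1/2}(h/2))}\qquad\text{for }|h|\le1 .
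\end{equation}
Define the \emph{excess}
\[
e(x,r)=\min_\Pi\|v_{x,r}-V_\Pi\|_{L^2(B_1)} .
\]
It is continuous, and $e(x,t)\le(r/t)^{N/2+2/3}e(x,r)$ for $t\le r$. Put $\rho=2^{-9}$.

\begin{lemma}\label{three}
There is $\eps_0\in(0,r_0)$ such that, if $(x,r)$ is admissible, $r\le\eps_0$ and $e(x,r)\le\eps_0$, then
\[
e(x,\rho r)\le\tfrac14\max\{e(x,r),e(x,\rho^2r)\}+r/\eps_0 .
\]
\end{lemma}

\begin{proof}
Suppose that this fails at $(x_k,r_k)$ with $\eps_0=1/k$. Write $v_k=v_{x_k,r_k}$ and $E_k=e(x_k,\rho r_k)$. Then $E_k\to0$ and $r_k/E_k\to0$. After a rotation, the cylinder closest to $v_k$ is $V=A|y'|^{2/3}$, where $y=(y',y'')\in\R^8\times\R^{N-8}$. The functions $w_k=(v_k-V)/E_k$ satisfy $\|w_k\|_{L^2(B_1)}\le4$ and
\[
\Delta w_k+a_kw_k\to0\ \text{ in }L^2(B_1),\qquad a_k=v_k^{-1}V^{-2}+v_k^{-2}V^{-1}\le v_k^{-3}+V^{-3}.
\]
Apply \eqref{stab} to $v_k^{-3}$, and Hardy's inequality in $y'$ to $V^{-3}=\frac{40}9|y'|^{-2}$. We obtain
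\[
\int a_k\psi^2\le\Big(\frac12+\frac{40}{81}\Big)\int|\nabla\psi|^2+C\int\psi^2\qquad\text{for }\psi\in H^1_0(B_1).
\]
The constant in parentheses is less than $1$. Testing the equation with $\eta^2w_k$, where $\eta$ is a cutoff, therefore bounds $w_k$ in $H^1_{\rm loc}(B_1)$. A subsequence converges in $L^2_{\rm loc}(B_1)$ to some $w\in H^1_{\rm loc}(B_1)$ with
\begin{equation}\label{jacobi}
\Delta w+\tfrac{80}9|y'|^{-2}w=0 .
\end{equation}
The equation holds off the axis because $v_k\to V$ uniformly. It holds weakly across the axis by Hardy's inequality, since the axis has zero capacity.

We separate variables as in \cite{S2}. Let $Y_l$ be a spherical harmonic of degree $l$ on $S^7$, and put $\gamma_l=-3+\sqrt{l(l+6)+1/9}$ and $t=|y'|$. Then $t^{\gamma_l}Y_l(y'/t)P(t,y'')$ is an $H^1_{\rm loc}$ solution of \eqref{jacobi} whenever $P$ is a homogeneous polynomial, even in $t$, with
\[
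P_{tt}+(7+2\gamma_l)t^{-1}P_t+\Delta_{y''}P=0 .
\]
As for ordinary harmonic polynomials, every polynomial that is even in $t$ agrees on the unit sphere with a sum of such $P$. So these solutions restrict to a complete system of eigenfunctions in $L^2(S^{N-1})$. The coefficient of $w$ along an eigenfunction of homogeneity $\gamma$ solves an Euler equation with exponents $\gamma$ and $2-N-\gamma$, and $w\in H^1_{\rm loc}$ excludes the second. Thus $w=\sum_\gamma w_\gamma$, where the $w_\gamma$ are orthogonal on spheres and homogeneous of degrees $\gamma=\gamma_l+j$, with integers $l,j\ge0$.

Now $\gamma_0=-\frac83$, $\gamma_1=-\frac13$ and $\gamma_2>1$. Hence $|\gamma-\frac23|\ge\frac13$ unless $l=j=1$. The solutions with $l=j=1$ form the span $T$ of the functions $|y'|^{-4/3}y'_ay''_b$, which is the tangent space at $V$ to the family of cylinders. Set
\[
d(s)^2=\min_{\tau\in T}\|s^{-2/3}w(s\,\cdot)-\tau\|_{L^2(B_1)}^2=\sum_{\gamma\ne2/3}s^{2\gamma-4/3}\|w_\gamma\|_{L^2(B_1)}^2 .
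\]
For fixed $s<1$, the optimal axis at scale $sr_k$ is within $O(E_k)$ of the axis of $V$, by \eqref{planes}. Therefore $e(x_k,sr_k)/E_k\to d(s)$. This gives $d(\rho)=1$ and $d(\rho^2)\le4$, and we also have $d(1)\le4$. But the gap in the homogeneities yields
\[
d(\rho)^2\le\rho^{2/3}\big(d(1)^2+d(\rho^2)^2\big)\le\tfrac12,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{neck}
For each $\sigma\in(0,\eps_0)$ there is $\eps\in(0,\sigma)$ with the following property. Let $(x,s)$ be admissible, $s\le r\le\eps$, and $e(x,s),e(x,r)\le\eps$. Then there is $\Pi_x$ with
\[
\|v_{x,t}-V_{\Pi_x}\|_{L^2(B_1)}\le C\sigma\qquad\text{for }s\le t\le r .
\]
If the hypothesis holds for arbitrarily small $s$, then $\Pi_x$ can be chosen so that the left side is at most $C\sigma(t/r)^{1/9}$ for $0<t\le r$. The constant $C$ does not depend on $\sigma$.
\end{lemma}

\begin{proof}
We first show that $e(x,t)\le\sigma$ on $[s,r]$ if $\eps$ is small. Otherwise there are $x_k$ and $s_k<t_k<r_k\to0$ with $e(x_k,s_k)\to0$, $e(x_k,r_k)\to0$ and $e(x_k,t_k)=\sigma$. Necessarily $t_k/r_k\to0$. Along a subsequence, $v_{x_k,t_k}\to U$ and $s_k/t_k\to\ell\in[0,1]$.

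By Lemma \ref{compact}, both $\theta(x_k,s_k)$ and $\theta(x_k,r_k)$ tend to the common value of $W$ on cylinders. So \eqref{mono} gives $y\cdot\nabla U=\frac23U$ outside $B_\ell$. If $\ell>0$, then $U$ equals a cylinder in $B_\ell$. In either case $U$ is homogeneous, and hence $e(x_k,\rho^it_k)\to\sigma$ for $i=0,1,2$. This contradicts Lemma \ref{three}.

Now let $e_j=e(x,\rho^jr)$ for $0\le j\le n$, where $n$ is the last index with $\rho^nr\ge s$. We have $e_j\le\sigma$, and by Lemma \ref{three}
\[
e_j\le\tfrac14\max\{e_{j-1},e_{j+1}\}+C\sigma2^{-j}\qquad\text{for }0<j<n .
\]
Looking at the index where $e_j/(2^{-j}+2^{j-n})$ is largest, we find $e_j\le C\sigma(2^{-j}+2^{j-n})$. By \eqref{planes}, consecutive optimal axes differ by at most $Ce_j$. Summing over $j$ proves the first assertion. Letting $n\to\infty$ proves the second, because $2^{-j}=(\rho^j)^{1/9}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

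For $\eps>0$, $0<\delta<r_0$ and $r\le\delta^2$, define
\[
G_r=\{x:\ (x,\delta r)\text{ is admissible},\ \ \theta(x,r/\delta)-\theta(x,\delta r)\le\delta,\ \ e(x,r)>\eps\}.
\]
At these points $v$ is close to a cone at scale $r$, but not to a cylinder.

\begin{lemma}\label{split}
There is $C_N$ such that, for all $\eps,\tau\in(0,1)$, the following holds for small $\delta$. Every subset of $G_r$ of diameter at most $r$ is covered by at most $C_N\tau^{9-N}$ sets of diameter at most $\tau r$. If $N=8$, then $G_r=\emptyset$.
\end{lemma}

\begin{proof}
Consider $\delta_k\to0$, nonempty sets $F_k\subset G_{r_k}$ of diameter at most $r_k$, and points $x_k\in F_k$. Along a subsequence, $v_{x_k,r_k}\to U$, and the closures of $(F_k-x_k)/r_k$ converge to a compact set $F\ni0$. By \eqref{mono}, $U$ is homogeneous about every point of $F$. So $F$ lies in the subspace $S$ of translations that leave $U$ invariant.

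The cone $U$ is not a cylinder, so Theorem \ref{cones} gives $\dim S\le N-9$. For $N=8$ this is absurd. For $N\ge9$ and large $k$, the set $F_k$ lies within $\tau r_k$ of $x_k+S$, and so has the required covering. The lemma follows by contradiction.
\end{proof}

Fix a small $\sigma$, and let $\eps$ be given by Lemma \ref{neck}. Suppose that all points of a set $F$ of diameter at most $r$ satisfy the hypotheses of that lemma with the same $s$ and $r$. For $x,z\in F$, apply \eqref{planes} at the scales $r$ and $|x-z|$. We get
\[
|\Pi_x-\Pi_z|\le C\sigma,\qquad\text{and}\qquad\dist(z-x,\Pi_x)\le C\sigma|z-x|\quad\text{if }|z-x|\ge s .
\]
We take $\sigma$ so small that the orthogonal projection onto any one of these axes shrinks such distances $|z-x|$ by a factor of at most $2$. Considering a maximal $s$-separated subset of $F$, we conclude that
\begin{equation}\label{block}
F\text{ is covered by at most }C(r/s)^{N-8}\text{ sets of diameter at most }s .
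\end{equation}

\medskip\noindent\emph{Proof of (i).} Fix $\tau$ with $C_N\tau\le\frac12$, and take $\delta$ from Lemma \ref{split}. Put $s_j=\tau^j\min\{\eps,\delta^2\}$ and $E_m=\{v\le s_m^{2/3}\}$.

For $x\in E_m$, let $a\le b$ be the first and last indices in $\{0,\dots,m\}$ with $e(x,s_j)\le\eps$. If there are none, put $a=b=0$. There are $\ell=m-(b-a)$ indices $j\in\{0,\dots,m-1\}$ outside $[a,b)$. Call such an index \emph{good} if $x\in G_{s_j}$, and \emph{bad} otherwise. A bad index satisfies
\[
j=b,\qquad\text{or}\qquad\delta s_j<s_m,\qquad\text{or}\qquad\theta(x,s_j/\delta)-\theta(x,\delta s_j)>\delta .
\]
Since $\theta$ is monotone and bounded, there are at most $n_0$ bad indices, with $n_0$ independent of $x$ and $m$. The \emph{type} of $x$ consists of $a$, $b$ and the set of bad indices. For each $\ell$ there are at most $(\ell+1)^{n_0+1}$ types.

We cover the points of one type by sets of diameter at most $s_0$, and refine the covering scale by scale. A good index multiplies the number of sets by at most $\frac12\tau^{8-N}$, by Lemma \ref{split}. A bad index multiplies it by at most $C\tau^{-N}$. We pass from $s_a$ to $s_b$ in one step, which costs a factor $C\tau^{(8-N)(b-a)}$ by \eqref{block}. Altogether, $E_m$ is covered by at most
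\[
C\sum_{\ell\ge0}(\ell+1)^{n_0+1}2^{-\ell}\,\tau^{(8-N)m}\le Cs_m^{8-N}
\]
sets of diameter at most $s_m$. This gives the volume estimate and $\mathcal H^{N-8}(\Sigma)<\infty$. It also gives $|\{1-u^*\le t\}|\le Ct^{12}$, which is the weak $L^6$ bound.

\medskip\noindent\emph{Proof of (ii).} Let $\Sigma_0=\{x\in\Sigma:\liminf_{r\to0}e(x,r)=0\}$. Given $x_0\in\Sigma_0$, choose $r\le\eps$ with $e(x_0,r)<\eps$. Then $e(x,r)<\eps$ for all $x\in\Sigma_0$ near $x_0$, and Lemma \ref{neck} gives
\[
\|v_{x,t}-V_{\Pi_x}\|_{L^2(B_1)}\le C(t/r)^{1/9}\qquad\text{for }0<t\le r .
\]
By equicontinuity the convergence is uniform in $B_1$, and this is the stated expansion. For two such points $x,z$, we apply \eqref{planes} at the scale $|x-z|$ and obtain, with $C$ depending on $r$,
\[
|\Pi_x-\Pi_z|\le C|x-z|^{1/9},\qquad\dist(z-x,\Pi_x)\le C|x-z|^{1+1/9}.
\]
By Whitney's extension theorem, the part of $\Sigma_0$ near $x_0$ lies in a $C^{1,1/9}$ graph over $\Pi_{x_0}$.

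Finally, fix $\eps'\in(0,1)$ and let $\Sigma'$ be the set of $x\in\Sigma$ with $\liminf_{r\to0}e(x,r)>\eps'$. Apply Lemma \ref{split} with $\eps'$ and an arbitrary $\tau$. Since $\theta(x,0^+)$ exists and is finite, each $x\in\Sigma'$ lies in $G_r$ for all small $r$. If $N=8$, it follows that $\Sigma'=\emptyset$. If $N\ge9$, iterating the lemma shows that $\Sigma'$ is a countable union of sets of dimension at most $N-9+\log C_N/|\log\tau|$. Let $\tau\to0$, and then $\eps'\to0$. \qed

\section{Proof of Theorem \ref{converse}}

We construct $v$ first and then read off $c$ from the equation $Lv=v^{-2}$. Extremality will follow from a criterion in the spirit of Brezis and V\'azquez \cite{BV}. It places no restriction on the size of $c$.

\begin{lemma}\label{criterion}
Let $a>0$ and $b=10a/9$. Let $v:\overline\Omega\to[0,b]$ be continuous, equal to $b$ on $\partial\Omega$, and smooth outside its zero set $K\ne\emptyset$. Suppose that $1-v/b$ is a weak solution of $(S)_{b^{-3}}$, and that $v|\nabla v|^2<10/99$ on $\{0<v\le a\}$. Then $\lambda^*=b^{-3}$ and $u^*=1-v/b$.
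\end{lemma}

\begin{proof}
Let $g(t)=t^{-9/2}$ for $t\le a$, continued by its tangent line $g(t)=\frac92a^{-11/2}(\frac{11}9a-t)$ for $t>a$. Then $g>0$ on $(0,b]$, and on the respective branches
\begin{equation}\label{super}
Lg(v)+2v^{-3}g(v)=\begin{cases}v^{-15/2}\big(\frac{99}4v|\nabla v|^2-\frac52\big)<0,&0<v\le a,\\[1mm] \frac92a^{-11/2}v^{-3}\big(\frac{22}9a-3v\big)<0,&v>a.\end{cases}
\end{equation}
By the facts recalled in the introduction, it suffices to exclude $\lambda:=b^{-3}<\lambda^*$. In that case $v_\lambda>0$. The quotient $(v_\lambda-v)/g(v)$ vanishes on $\partial\Omega$, is positive near $K$, and tends to $0$ at $K$. So it has a maximum $\kappa>0$ at some $x\in\Omega\setminus K$. Thus $v+\kappa g(v)$ touches $v_\lambda$ from above at $x$. If $v(x)=a$, we replace $g$ by the larger smooth function $t^{-9/2}$. At $x$ we then have
\[
v^{-2}+\kappa Lg(v)\ge v_\lambda^{-2}\ge v^{-2}-2\kappa v^{-3}g(v),
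\]
which contradicts \eqref{super}.
\end{proof}

Let $V(z)=A|z|^{2/3}$ on $\R^8$, and let $Q$ be the radial solution of $\Delta Q=Q^{-2}$ in $\R^8$ with $Q(0)=1$. Denote by $\mathcal S^j$ the space of smooth functions on $\R^8$ with $|D^\alpha f|\le C_\alpha(1+|z|)^{j-|\alpha|}$ for all $\alpha$.

\begin{lemma}\label{radial}
(a) We have $0<Q-V\le1$, and $|D^\alpha(Q-V)|\le C_\alpha|z|^{-|\alpha|}$ for $|z|\ge1$. Moreover $Q'(r)$ is comparable to $r(1+r)^{-4/3}$, and $Q|\nabla Q|^2\le V|\nabla V|^2=\frac1{10}$.

(b) For each integer $j\ge2$, the operator $\Delta+2Q^{-3}$ has a continuous linear right inverse $\mathcal G_j:\mathcal S^{j-2}\to\mathcal S^j$ that commutes with $O(8)$ and satisfies $\nabla(\mathcal G_jf)(0)=0$.
\end{lemma}

\begin{proof}
(a) Where $w=Q-V$ is positive, we have $0<-\Delta w\le\frac{80}9|z|^{-2}w$. By Hardy's inequality $w$ has no first zero. So $w$ is positive and radially decreasing. Rescaled elliptic estimates bound its derivatives, and $Q'=r^{-7}\int_0^rs^7Q^{-2}\,ds$ has the stated size.

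The function $q=Q^{3/2}$ satisfies $q(q''+7q'/r)=\frac32+\frac13q'^2$ and $q>mr$, where $m^2=\frac9{40}$. At a first point where $q'=m$, the left side would exceed $7m^2$, while the right side would equal $7m^2$. Hence $q'<m$, that is, $QQ'^2<\frac1{10}$.

(b) The indicial roots at infinity are $\gamma_l$ and $-6-\gamma_l$, and none is an integer. By \cite{LM,MP}, the operator is therefore Fredholm between the weighted H\"older spaces with growth $|z|^j$ and $|z|^{j-2}$, and its cokernel consists of the solutions that are $O(|z|^{-6-j})$. These vanish by Hardy's inequality, since $2Q^{-3}<\frac{80}9|z|^{-2}$. So there is a bounded right inverse, and by Schauder estimates it maps $\mathcal S^{j-2}$ continuously to $\mathcal S^j$. Average it over $O(8)$. Then subtract multiples of the kernel elements $\partial_aQ$ to cancel the gradient at $0$, which is possible because $Q''(0)\neq0$.
\end{proof}

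\begin{lemma}\label{local}
On a neighbourhood of $K$ there are a smooth vector field $c$ and a continuous function $v\ge0$ with the following properties. The zero set of $v$ is $K$, and $v$ is smooth elsewhere. The equation $Lv=v^{-2}$ holds in distributions, and $\limsup_{x\to K}v|\nabla v|^2\le\frac1{10}$.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Near $K$ we use finitely many Fermi charts $x=y+\sum_az_a\nu_a(y)$, with $y\in M$, $z\in\R^8$ and $(\nu_a)$ an orthonormal normal frame. If $J$ is the volume density, then
\[
\Delta=\Delta_z+c_0\cdot\nabla+\cP,\qquad c_0=\nabla_z\log J,\qquad\cP=J^{-1}X_i(Jg^{ij}X_j\,\cdot\,).
\]
Here $c_0$ is a smooth vector field independent of the chart, the $g^{ij}$ are smooth, and the horizontal fields $X_i$ are $\partial_{y_i}$ plus infinitesimal rotations in $z$. In particular $\cP V=0$. We write $E(v)=(\Delta_z+\cP)v-v^{-2}$, so that $E(V)=0$ for $z\neq0$.

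Let $d(y)$ be a regularized distance to $K$. It is smooth on $M\setminus K$, comparable to $\dist(y,K)$, and satisfies $|D^\beta d|\le C_\beta d^{1-|\beta|}$. For $y\in M\setminus K$ put
\[
\eps=e^{-1/d},\qquad\varrho=e^{-1/\sqrt d},\qquad R=(|z|^2+\eps^2)^{1/2},\qquad v_0=\eps^{2/3}Q(z/\eps).
\]
As $d\to0$ we have $\eps=O(\varrho^n)$ and $\varrho=O(d^n)$ for all $n$. Also $\Delta_zv_0=v_0^{-2}$, and $v_0$ is comparable to $R^{2/3}$.

Let $\cA^j$ be the class of smooth functions $F$ on the normal bundle, defined for small $d>0$, such that for all $\alpha,\beta$ there are $C,n$ with
\[
|\partial_z^\alpha\partial_y^\beta F|\le Cd^{-n}\eps^{2/3}R^{j-|\alpha|}.
\]
Call a function on $\{|z|\le\varrho\}$ \emph{negligible} if it and all its derivatives are $O(R^n)$ for every $n$ as $d\to0$. Fix a smooth cutoff $\chi$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

\emph{Step 2: solving up to a negligible error.} We have $E(v_0+w)=(\Delta_z+2v_0^{-3})w-\cF(w)$, where
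\[
\cF(w)=-\cP(v_0+w)+(v_0+w)^{-2}-v_0^{-2}+2v_0^{-3}w .
\]
Put $\widetilde\cF=\chi(|z|/\varrho)\cF$. We record three properties.
\begin{itemize}
\item $\widetilde\cF(0)\in\cA^0$. This is immediate for $|z|\le\eps$. For $|z|\ge\eps$, use $\cP v_0=\cP(v_0-V)$ and Lemma \ref{radial}(a).
\item If $w,w'\in\cA^2$ and $w-w'\in\cA^j$, then $\widetilde\cF(w)-\widetilde\cF(w')\in\cA^j$. Indeed, $\cP$ preserves the bounds defining $\cA^j$. On $\{|z|\le2\varrho\}$ we have $w/v_0\to0$ and $v_0^{-4}w=O(d^{-n})$, with corresponding bounds on derivatives, and likewise for $w'$.
\item $\Delta_z+2v_0^{-3}$ has a right inverse $\cA^{j-2}\to\cA^j$ for $j\ge2$. It is obtained by applying $\mathcal G_j$ on each fibre in the variable $z/\eps$. By equivariance it does not depend on the frame, and its values have $\nabla_z=0$ at $z=0$.
\end{itemize}
We can therefore define $w_j\in\cA^{2j}$, with partial sums $W_j$ and $W_0=0$, by
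\[
(\Delta_z+2v_0^{-3})w_1=\widetilde\cF(0),\qquad(\Delta_z+2v_0^{-3})w_{j+1}=\widetilde\cF(W_j)-\widetilde\cF(W_{j-1}).
\]
On $\{|z|\le\varrho\}$ we have $Rd^{-n}\to0$ for every $n$. So we can choose $\delta_j\searrow0$ so rapidly that, on this set,
\[
\big|\partial_z^\alpha\partial_y^\beta\big(\chi(d/\delta_j)w_j\big)\big|\le2^{-j}\eps^{2/3}R^{2j-1-|\alpha|}\qquad\text{for }|\alpha|+|\beta|\le j .
\]
Let $w=\sum_j\chi(d/\delta_j)w_j$. On $\{|z|\le\varrho\}$, the difference $w-W_j$ satisfies the bounds of $\cA^{2j+2}$ for each $j$. Hence $E(v_0+w)$ is negligible.

Now set
\[
\tilde v=V+\chi(2|z|/\varrho)(v_0+w-V),\qquad v=\tilde v-\tfrac1{16}E(\tilde v)(0,y)\,|z|^2\chi(|z|/\eps),
\]
and put $v=V$ on the fibres over $K$. The function $v_0+w-V$ is negligible where $\varrho/2\le|z|\le\varrho$, and the last correction is negligible too. So $E(v)$ is negligible and supported in $\{|z|\le\varrho\}$. Since $\Delta_z|z|^2=16$, it vanishes at $z=0$.

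On $\{|z|\le\varrho\}$ the construction gives, as $d\to0$,
\[
v=(1+o(1))v_0,\qquad\nabla_zv=\nabla_zv_0+o(|z|),\qquad X_iv=o(1).
\]
Elsewhere $v=V$. So the zero set of $v$ is $K$, and the bound on $v|\nabla v|^2$ follows from Lemma \ref{radial}(a).

\emph{Step 3: absorbing the error in the drift.} We find a negligible field $c_1$ with $c_1\cdot\nabla_zv=E(v)$. For $|z|\ge\eps$ we have $z\cdot\nabla_zv\ge C^{-1}R^{2/3}$, and we take $c_1=E(v)z/(z\cdot\nabla_zv)$. For $|z|\le2\eps$, write
\[
E(v)=z\cdot f,\quad f=\int_0^1\nabla_zE(v)(tz,y)\,dt,\qquad\nabla_zv=Hz,\quad H=\int_0^1D_z^2v(tz,y)\,dt .
\]
With $s=|z|/\eps$, the eigenvalues of the symmetric matrix $\eps^{4/3}H$ are, up to $o(1)$, the positive numbers $Q'(s)/s$ and $\int_0^1Q'(ts)/(ts)\,dt$. So we may take $c_1=H^{-1}f$. We join the two choices with $\chi(|z|/\eps)$.

All derivatives of $c_1$ are $O(d^n)$ for every $n$, so $c_1$ extends smoothly by zero to the fibres over $K$. With $c=c_0+c_1$ we have $Lv=v^{-2}$ off $K$. Since $v\ge V/2$ and $|\nabla v|\le C|z|^{-1/3}$, a cutoff in $|z|$ shows that the equation holds across $K$.
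\end{proof}

It remains to extend $v$ and $c$ to $\overline\Omega$. Let $\mathcal O\Subset\Omega$ be a neighbourhood of $K$ on whose closure they are defined. Choose a small regular value $a$ of $v$ such that $D=\{x\in\mathcal O:v<a\}\Subset\mathcal O$ and $v|\nabla v|^2<10/99$ on $\overline D\setminus K$. Put $b=10a/9$.

If $a$ is small, every component of $\Omega\setminus\overline D$ reaches $\partial\Omega$. Indeed, $\R^N\setminus K$ is connected, so $\overline\Omega\setminus\mathcal O$ lies in the unbounded component of $\R^N\setminus\overline D$ for small $a$. A component not reaching $\partial\Omega$ would therefore lie in $\mathcal O$. Then $v$ would have an interior maximum in it, contrary to $Lv>0$. Every component also reaches $\partial D$, as $\Omega$ is connected.

Solve $\Delta h=\eta$ in $\Omega\setminus\overline D$, with $h=a$ on $\partial D$ and $h=b$ on $\partial\Omega$. For $\eta=0$, the maximum principle and Hopf's lemma give $a<h<b$ inside and $\nabla h\ne0$ on the boundary. The same then holds for a small constant $\eta>0$. After a $C^2$-small, compactly supported perturbation, $h$ is also a Morse function, and still $\Delta h>0$. Near each critical point, compose $h$ with a compactly supported diffeomorphism that is a dilation close to that point. Choose the dilation factor so that $\Delta h=h^{-2}$ at the point.

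In a thin outer collar of $\partial D$, with $t=\dist(\cdot,D)$, both $v$ and $h$ have positive $t$-derivative, and $|v-h|\le Ct$. Interpolate from $v$ to $h$ with a cutoff $\zeta(t)$ for which $|t\zeta'|$ is small. This creates no critical point. We obtain an extension of $v|_{\overline D}$, smooth off $K$, with $a<v\le b$ outside $\overline D$.

The equation $c\cdot\nabla v=\Delta v-v^{-2}$ has a smooth solution $c$ near every point of $\overline\Omega$. Near $\overline D$ this is Lemma \ref{local}, and where $\nabla v\ne0$ it is clear. At the remaining points the right side vanishes and the $\partial_iv$ are local coordinates, so Taylor's formula applies. A partition of unity now gives $c\in C^\infty(\overline\Omega,\R^N)$. By Lemma \ref{criterion}, $u^*=1-v/b$, and so $\Sigma=K$. \qed

\section{Proof of Theorem \ref{generic}}

We display the dependence on $c$ where needed. Let $u$ be a smooth solution of $(S)_\mu$. We use two standard consequences of the convexity of the nonlinearity.
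\begin{itemize}
\item If the linearization at $u$ has positive principal eigenvalue, it obeys the maximum principle. Hence $u$ lies below every smooth supersolution.
\item If the principal eigenvalue is zero, then $u$ is the extremal solution. Indeed, suppose that $\tilde u$ is a smooth solution with a larger parameter. Then the linearized operator applied to $\tilde u-u$ is positive, and pairing with the adjoint principal eigenfunction gives a contradiction.
\end{itemize}

For a closed ball $B$, let $F_B=\{c:\Sigma(c)\cap B\ne\emptyset\}$. We claim that $F_B$ is closed. Let $c_k\to c$. A minimal solution for $c$ is, for large $k$, a supersolution for $c_k$ at any fixed smaller parameter. So $\liminf\lambda^*(c_k)\ge\lambda^*(c)$. Testing the equation with a fixed nonnegative function bounds $\lambda^*(c_k)$ from above. By Lemma \ref{basic}, a subsequence of $u^*(c_k)$ converges uniformly to a weak solution for $c$ with parameter at least $\lambda^*(c)$. This limit must be $u^*(c)$, and the claim follows.

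Each $\partial F_B$ is therefore nowhere dense. It suffices to show that, if $\Sigma(c)$ is disconnected, then $c\in\partial F_B$ for a ball $B$ with rational centre and radius. Write $\Sigma(c)=\Sigma_1\cup\Sigma_2$ with disjoint nonempty compact sets, and choose $B$ meeting $\Sigma_2$ but not $\Sigma_1$. Then $c\in F_B$. We construct fields outside $F_B$ arbitrarily close to $c$.

Let $\lambda^*=\lambda^*(c)$. For a small regular value $a$, the set $\{v_{\lambda^*}<a\}$ splits into neighbourhoods $D_1,D_2\Subset\Omega$ of $\Sigma_1,\Sigma_2$ with disjoint closures. Let $\Gamma$ be a thin compact collar of $\partial D_2$ on which $v_{\lambda^*}>0$ and $\nabla v_{\lambda^*}\ne0$. Take a smooth cutoff $\chi$ with $\chi=1$ on $D_2\setminus\Gamma$ and $\chi=0$ outside $D_2\cup\Gamma$. For $\lambda<\lambda^*$ close to $\lambda^*$, and $\lambda\le\mu\le\lambda^*$, put
\[
w_\mu=\chi v_\lambda+(1-\chi)v_\mu,\qquad c_\mu=c+(Lw_\mu-w_\mu^{-2})\frac{\nabla w_\mu}{|\nabla w_\mu|^2},
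\]
where the correction is zero outside $\Gamma$. Then $\hat u_\mu=1-\mu^{1/3}w_\mu$ solves $(S)_\mu$ with the field $c_\mu$. Since $v_\mu\to v_{\lambda^*}$ smoothly near $\Gamma$, we have $c_\mu\to c$ in $C^\infty$ as $\lambda\to\lambda^*$, uniformly in $\mu$.

The principal eigenvalue of the linearization at $\hat u_\mu$ is continuous for $\mu\in[\lambda,\lambda^*)$, and it is nonnegative at $\mu=\lambda$. If it vanishes for some $\mu$, then $\hat u_\mu$ is extremal for $c_\mu$. In that case $\Sigma(c_\mu)=\emptyset$, so $c_\mu\notin F_B$.

Otherwise it is positive throughout. Let $c'=c_{\lambda^*}$. As $\hat u_{\lambda^*}$ is a weak solution, $\lambda^*(c')\ge\lambda^*$. Suppose that the inequality were strict. A smooth solution for $c'$ with parameter above $\lambda^*$ would be a supersolution for $(c_\mu,\mu)$ when $\mu$ is near $\lambda^*$. It would keep $\hat u_\mu$ away from $1$, whereas $\hat u_\mu\to1$ on $\Sigma_1$. Hence $\lambda^*(c')=\lambda^*$ and $u^*(c')=\hat u_{\lambda^*}$. So $\Sigma(c')=\Sigma_1$ and $c'\notin F_B$.

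For $N=8$ the set $\Sigma$ is finite by Theorem \ref{main}, which gives the last assertion. \qed

\begin{remark}
Three questions are not settled here. We do not classify the stable cones in $\R^N$ for $N\ge9$. We do not know whether the submanifolds in Theorem \ref{main}(ii) can be taken smooth, as they are in Theorem \ref{converse}. We also do not know whether, for $N\ge9$, the generic touchdown set has at most one point.
\end{remark}

\end{document}
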